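\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title{Tails and uniform moments of\\ fixed-point-free involution factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ count the factorizations into two fixed-point-free involutions of a permutation chosen uniformly from those of degree $2n$ that have one. Burnette proved that $X_n/n$ converges in distribution to a discrete variable $W$, found the asymptotics of each moment of fixed order, and left open their behavior when the order approaches one or two. We strengthen both results. We show that $\P(X_n>nx)\sim\P(W>x)$ uniformly over half-integers $x$ with $\log x\le\frac12(\log n/\log\log n)^2$. The constant $\frac12$ is sharp, and we determine the crossover. We also give asymptotic equivalents for $\E X_n^q$ that hold uniformly over all real $q$. The transition at order one has width $1/\log n$. Above order two there is a discontinuous transition, at $q-2\sim\pi/(\sqrt{12n}\log n)$ and of width $1/n$, in which the permutations carrying the moment acquire about $8n/\log n$ fixed points. The identity carries the moment exactly when $(q-2)\log n\to\infty$. The proofs use a Tauberian argument, exponential tilting, local limit theorems, and Laplace's method with two competing maxima.
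\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} 05A16, 60C05, 60F10, 82B26.
\par\smallskip
\noindent\textit{Keywords.} Involution factorization; random permutation; uniform asymptotics; large deviations; condensation.

\section{Introduction}
\subsection{Background}
Every permutation is a product of two involutions. For a uniform random permutation, the number of such factorizations is asymptotically lognormal, as conjectured by Lugo~\cite{Lugo} and proved by Burnette and Schmutz~\cite{BS}. The picture changes if neither factor may have a fixed point. A factorization then exists only when each cycle length occurs an even number of times. Burnette~\cite{Bur} calls these permutations \emph{acme} and studies the number $X_n$ of ordered fixed-point-free factorizations of a uniform acme permutation of $[2n]$.

He proves that $X_n/n$ converges in distribution to a positive integer-valued variable $W$. He also finds five regimes for a moment $\E X_n^q$ of fixed order, according as $q<1$, $q=1$, $1<q<2$, $q=2$ or $q>2$. The five formulas do not join: the logarithm of the moment has order $\sqrt n$ at $q=2$, for instance, and order $n\log n$ at every larger $q$. Finding uniform asymptotics as $q$ approaches one or two is posed as an open problem in \cite[Section~8]{Bur}.

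The present paper solves that problem and extends the limit law into the far tail. Theorems~\ref{thm:one}, \ref{thm:middle} and~\ref{thm:high}, with Remark~\ref{rem:negative}, evaluate $\E X_n^q$ with relative error $o(1)$ uniformly over the real line. They reveal a phase transition that no fixed order detects, located at
\[
 q=2+\frac{\pi}{\sqrt{12n}\,\bigl(\log n-\log\log n+3\log2-2+o(1)\bigr)}.
\]
Theorem~\ref{thm:tail} compares the tail of $X_n/n$ with that of $W$ at all heights simultaneously and finds where the limit law stops being accurate.

Apart from~\cite{Bur}, the closest work concerns permutations with cycle weights. Betz, Ueltschi and Velenik~\cite{BUV} and Ercolani and Ueltschi~\cite{EU} treat giant-cycle, Ewens and saddle-point regimes for fixed weight sequences. We use their approach through a recurrence and a Tauberian theorem, with weights that now vary with $n$. Storm and Zeindler~\cite{SZ} prove local limit and large deviation theorems for the order of a weighted permutation by way of the product of its cycle lengths. Our passage from moments to tails combines the tilting of Bahadur and Ranga Rao~\cite{BR} with local limit estimates in the manner of Stone~\cite{Stone}. The resulting tail of $W$ is an analogue of Oppenheim's formula for multiplicative partitions~\cite{Opp}. Above order two we use Fristedt's conditioning device~\cite{Fri}. For related questions in other models, see Bridges and Craig~\cite{BC} on moments of the product of the parts of a partition, and Adams and Dickson~\cite{AD} on condensation in partitions with a counter term.

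\subsection{The moment generating functions}
Put $r_m=(2m-1)!!$, with $r_0=1$, and $d_m=4^{-m}\binom{2m}{m}$. An acme permutation with $2m_k$ cycles of length $k$ has $\prod_k k^{m_k}r_{m_k}$ factorizations \cite[Theorem~1.8]{Bur}. Let $a_n$ be the proportion of acme permutations in $\mathfrak S_{2n}$ and write $T_n(q)=a_n\E X_n^q$, with $T_0=1$. Cauchy's formula for the size of a conjugacy class gives, for every complex $q$,
\begin{equation}\label{eq:T}
 T_n(q)=\sum_{\sum km_k=n}\ \prod_{k\ge1}d_{m_k}\bigl(k^{m_k}r_{m_k}\bigr)^{q-2}.
\end{equation}
Equivalently, as formal power series,
\[
 G_q(z):=\sum_{n\ge0}T_n(q)z^n=\prod_{k\ge1}g_q(k^{q-2}z^k),\qquad
 g_q(u)=\sum_{m\ge0}d_mr_m^{q-2}u^m .
\]
For real $q$, consecutive coefficients of $g_q$ have ratio $(2m+1)^{q-1}/(2m+2)$. This is less than $1$ if $q\le2$ and at most $1/2$ if $q\le3/2$. In particular $G_q$ converges in the unit disc for $q\le2$. Note that $g_1(u)=e^{u/2}$ and $g_2(u)=(1-u)^{-1/2}$.

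\begin{proposition}[Burnette {\cite[Sections~2, 4, 5 and~7]{Bur}}]\label{prop:known}
Let $C=\prod_{k\ge1}\cosh(1/k)$. As $n\to\infty$:
\begin{enumerate}
\item $a_n\sim C/(2n^2)$.
\item $X_n/n$ converges in distribution to an unbounded positive integer-valued variable $W$, and $\P(W=1)=3/(2C)$.
\item $X_n\ge n-1$, $\P(X_n=n-1)\to1/(2C)$ and $\P(X_n=n)\to1/C$.
\item For fixed $q<1$, $\E(X_n/n)^q\to G_q(1)/C<\infty$.
\end{enumerate}
\end{proposition}

Thus $\E X_n^q\sim2n^2T_n(q)/C$ uniformly in $q$, and it is enough to estimate $T_n(q)$.

Throughout, $L=\log n$, $\gamma$ is Euler's constant, and $c$ denotes a positive constant that may change between occurrences. Implied constants may depend on parameters declared to be fixed. To prove a uniform estimate we take an arbitrary sequence $q=q_n$ in the stated range and pass freely to subsequences. Section~\ref{sec:low} treats $q\le2$, Section~\ref{sec:tail} deduces the tail theorem, and Section~\ref{sec:high} treats $q\ge2$.

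\section{Moments of order at most two}\label{sec:low}
\subsection{The transition at order one}
Define
\[
 f_n(\beta)=\frac12\int_0^Le^{\beta v}\dd v=\frac{n^\beta-1}{2\beta}.
\]

\begin{theorem}\label{thm:one}
Fix $\Lambda>0$ and put $\theta=n^{q-1}/2$. Uniformly for $-\Lambda\le q\le1+\Lambda/L$,
\begin{equation}\label{eq:one}
 \E\Bigl(\frac{X_n}n\Bigr)^q\sim\frac{G_q(e^{-1/n})}{C\,\Gamma(1+\theta)}.
\end{equation}
If in addition $\beta=q-1\to0$, then
\begin{equation}\label{eq:near-one}
 \E\Bigl(\frac{X_n}n\Bigr)^q\sim\frac{e^{\gamma(1/2-\theta)}}{C\,\Gamma(1+\theta)}\,e^{f_n(\beta)}.
\end{equation}
\end{theorem}

For example, for fixed real $\alpha\ne0$,
\[
 \E X_n^{1+\alpha/\log n}\sim\frac{2e^{\gamma(1-e^\alpha)/2}}{C\,\Gamma(e^\alpha/2)}\;n^{1+(e^\alpha-1)/(2\alpha)}.
\]
We begin with the logarithm of $G_q$, allowing complex orders for use in Section~\ref{sec:tail}.

\begin{lemma}\label{lem:log}
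There is $\delta\in(0,1/10)$ such that, uniformly for complex $w$ with real part $q\in[1/2,1+\delta]$,
\[
 G_w(z)=\exp\sum_{j\ge1}\frac{\lambda_j(w)}jz^j\quad(|z|<1),\qquad
 \lambda_j(w)=\tfrac12j^{w-1}+O(j^{2q-3}).
\]
Each $\lambda_j$ is continuous in $w$, and $\lambda_j(1)=1/2$.
\end{lemma}
\begin{proof}
Since $g_1(6/5)=e^{3/5}<2$, we can choose $\delta$ with $g_{1+\delta}(6/5)<2$. For $|u|\le6/5$ we then have $|g_w(u)-1|\le g_{1+\delta}(6/5)-1<1$. Hence $\log g_w(u)=\sum_{r\ge1}e_{w,r}u^r$ with $e_{w,1}=1/2$ and $e_{w,r}=O((5/6)^r)$. Now
\[
 \lambda_j(w)=j\sum_{kr=j}e_{w,r}k^{(w-2)r},
\]
and for $r\ge2$ we have $|k^{(w-2)r}|\le k^{2q-4}\le r^3j^{2q-4}$. Summing over $r$ proves the estimate. The value at $w=1$ follows from $g_1(u)=e^{u/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The functions $\E(X_n/n)^q$ and $G_q(e^{-1/n})/C$ are convex in $q$, and both converge pointwise on $(-\infty,1)$ to $G_q(1)/C$. They therefore converge uniformly on $[-\Lambda,1/2]$, where $\theta\to0$. So we may assume that $q\ge1/2$ and that $\theta\to\theta_0\in[0,\infty)$. If $\theta_0>0$, then $q\to1$.

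Write $T_i=T_i(q)$ and $\mathcal G=G_q(e^{-1/n})$. Logarithmic differentiation gives
\begin{equation}\label{eq:rec}
 iT_i=\sum_{j=1}^i\lambda_jT_{i-j}.
\end{equation}
For $j\le n$ we have $|\lambda_j|\ll j^{q-1}\ll1$, and $\sum_{i\le n}T_i\le e\mathcal G$. Thus $T_i\ll\mathcal G/i$ for $1\le i\le n$.

Let $\mu_n$ be the measure with mass $T_i/\mathcal G$ at $i/n$ for each $i\ge0$. By Lemma~\ref{lem:log}, the logarithm of its Laplace transform at $s>0$ is
\[
 \log\frac{G_q(e^{-s/n})}{\mathcal G}
 =\frac\theta n\sum_{j\ge1}\Bigl(\frac jn\Bigr)^{q-2}\bigl(e^{-sj/n}-e^{-j/n}\bigr)
 +O\Bigl(\sum_{j\ge1}j^{2q-4}\min\{1,j/n\}\Bigr).
\]
The error tends to zero. The Riemann sum multiplying $\theta$ is bounded, and it tends to $-\log s$ if $q\to1$. Consequently
\begin{equation}\label{eq:laplace}
 G_q(e^{-s/n})/\mathcal G\longrightarrow s^{-\theta_0},
\end{equation}
locally uniformly in $s>0$. By the extended continuity theorem \cite[Section~XIII.1]{Feller}, $\mu_n[0,x]\to x^{\theta_0}/\Gamma(1+\theta_0)$ for all $x>0$.

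Fix $0<\varepsilon<1/2$, take $i=n$ in \eqref{eq:rec}, and divide by $\theta\mathcal G$. The terms with $j\le\varepsilon n$ contribute $O(n^{-1}\sum_{j\le\varepsilon n}(j/n)^{q-1})=O(\sqrt\varepsilon)$. In the other terms $\lambda_j/\theta\sim(j/n)^{q-1}$ uniformly, so they contribute
\[
 (1+o(1))\int_{[0,1-\varepsilon)}(1-x)^{q-1}\dd\mu_n(x)\longrightarrow\frac{(1-\varepsilon)^{\theta_0}}{\Gamma(1+\theta_0)}.
\]
Here we used that either $q\to1$ or the limiting measure is the unit mass at zero. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:Tlow}
 T_n(q)\sim\frac{\theta\,\mathcal G}{n\,\Gamma(1+\theta)},
\end{equation}
and division by $n^qa_n$ proves \eqref{eq:one}.

If $\beta\to0$, Lemma~\ref{lem:log} and dominated convergence give $\log\mathcal G=\frac12\Li_{1-\beta}(e^{-1/n})+o(1)$. The expansion of the polylogarithm at $1$ \cite[Section~25.12]{DLMF} gives
\[
 \Li_{1-\beta}(e^{-1/n})=\Gamma(\beta)n^\beta+\zeta(1-\beta)+O(1/n)
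 =\frac{n^\beta-1}\beta+\gamma(1-n^\beta)+o(1),
\]
with the case $\beta=0$ understood by continuity. This proves \eqref{eq:near-one}.
\end{proof}

\begin{remark}\label{rem:negative}
The remaining negative orders are elementary. Proposition~\ref{prop:known} implies that $\P(n<X_n<3n/2)\to0$. Hence, if $q\to-\infty$ at any rate, then
\[
 \E(X_n/n)^q\sim C^{-1}\bigl(1+\tfrac12(1-1/n)^q\bigr).
\]
\end{remark}

\subsection{A local limit theorem}
The following estimate will be used on both sides of order two.

\begin{lemma}\label{lem:llt}
Let $t\to0$ and $b\to\infty$. Let $Y_1,Y_2,\ldots$ be independent nonnegative integer variables whose laws vary with these parameters. Put $Y=\sum kY_k$, $V=\Var Y$ and $\eta_k=\P(Y_k=0)\P(Y_k=1)$. Assume that
\begin{enumerate}
\item $\sum_kk^i\E Y_k^i\ll bt^{-i}$ for $i=1,2,3$;
\item $\eta_k\gg bt$ for $1/t\le k\le2/t$;
\item either $b\ge t^{-1/2}$, or $\eta_k\gg\sqrt b/k$ for $(\pi t)^{-1/2}\le k\le1/t$.
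\end{enumerate}
Then $\P(Y=j)\sim(2\pi V)^{-1/2}$ for integers $j=\E Y+o(\sqrt V)$.
\end{lemma}
\begin{proof}
Both $\E Y_k$ and $\Var Y_k$ are at least $\eta_k$. The first two hypotheses alone therefore give
\begin{equation}\label{eq:orders}
 \E Y\asymp b/t,\qquad V\asymp b/t^2.
\end{equation}
The Lyapunov ratio is $O(b^{-1/2})$, so $(Y-j)/\sqrt V$ is asymptotically standard normal. Expanding the squared modulus of each characteristic function gives
\[
 |\E e^{i\varphi Y}|\le\exp\Bigl(-\sum_k\eta_k(1-\cos k\varphi)\Bigr).
\]
For $|\varphi|\le\pi$ we have $\sum_{1/t\le k\le2/t}(1-\cos k\varphi)\gg t^{-1}\min\{1,\varphi^2/t^2\}$. This follows from Taylor's formula for $|\varphi|\le t$, from a Riemann sum for $t\le|\varphi|\le Mt$, and from a geometric sum for $|\varphi|\ge Mt$, where $M$ is a large constant. Thus
\begin{equation}\label{eq:cf}
 |\E e^{i\varphi Y}|\le\exp\bigl(-cb\min\{1,\varphi^2/t^2\}\bigr).
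\end{equation}
In the Fourier inversion formula, dominated convergence shows that $|\varphi|\le t$ contributes $(1+o(1))(2\pi V)^{-1/2}$. The range $t\le|\varphi|\le Mt$ contributes $O(te^{-cb})=o(V^{-1/2})$. If $b\ge t^{-1/2}$, then \eqref{eq:cf} also disposes of the rest.

Otherwise, let $|\varphi|\ge Mt$ and put $k_0=(t|\varphi|)^{-1/2}$. Partial summation gives
\[
 \sum_{k_0\le k\le1/t}\frac{1-\cos k\varphi}k=\frac12\log\frac{|\varphi|}t+O(1).
\]
For large $M$, the third hypothesis now yields $|\E e^{i\varphi Y}|\le(|\varphi|/t)^{-c\sqrt b}$. The geometric mean of this bound and \eqref{eq:cf} is at most $e^{-cb}(t/\varphi)^2$, whose integral over $|\varphi|\ge Mt$ is again $O(te^{-cb})$.
\end{proof}

\subsection{The orders between one and two}
Put $\Phi_q(t)=\log G_q(e^{-t})$ for $t>0$.

\begin{theorem}\label{thm:middle}
For $1\le q\le2$, the equation $-\Phi_q'(t)=n$ has a unique positive solution $t$. Uniformly in this closed interval,
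\begin{equation}\label{eq:middle}
 T_n(q)\sim\frac{(nt)^{nt-1/2}}{\Gamma(nt)}\,\frac{G_q(e^{-t})}{\sqrt{\Phi_q''(t)}}.
\end{equation}
\end{theorem}
\begin{proof}
For $t>0$, put $u_k=k^{q-2}e^{-kt}$ and take independent variables with
\[
 \P(Y_k=m)=d_mr_m^{q-2}u_k^m/g_q(u_k).
\]
Then $\E Y=-\Phi_q'(t)$, $V=\Phi_q''(t)$ and $T_n(q)=G_q(e^{-t})e^{nt}\P(Y=n)$. We check the three hypotheses of Lemma~\ref{lem:llt} for $t\le1/2$, with $b=t^{1-q}$.

If $q\le3/2$, consecutive probabilities of $Y_k$ have ratio at most $u_k/2$. Hence $\E Y_k^i\ll u_k$ and $\eta_k\gg u_k$ for all $k$. This gives the first two hypotheses. It also gives the third, because $k^{q-1}\gg\sqrt b$ for $k\ge(\pi t)^{-1/2}$.

If $q\ge3/2$, then $b\ge t^{-1/2}$, and $Y_k$ is stochastically dominated by a geometric variable of ratio $u_k\le e^{-kt}$. Thus $k^i\E Y_k^i\ll u_k(k+1/t)^i$, and summation gives the first hypothesis. For $k\ge1/t$ we have $u_k\le1/e$ and so $\eta_k\gg u_k$, which gives the second.

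By \eqref{eq:orders}, $\E Y\asymp t^{-q}$ for $t\le1/2$, uniformly in $q$. Moreover $\E Y$ decreases strictly to zero as $t$ increases. The solution therefore exists, is unique, and satisfies $nt\asymp b\asymp n^{(q-1)/q}$.

If $(q-1)L\to\infty$, then $b\to\infty$, and Lemma~\ref{lem:llt} and Stirling's formula prove \eqref{eq:middle}. If $(q-1)L$ is bounded, then $\theta\asymp1$. Lemma~\ref{lem:log} gives $-\Phi_q'(s/n)\sim\theta n/s$ and $\Phi_q''(s/n)\sim\theta n^2/s^2$, locally uniformly in $s>0$. Hence $nt\sim\theta$. By \eqref{eq:laplace}, the right side of \eqref{eq:middle} is asymptotic to $G_q(e^{-1/n})/(n\Gamma(\theta))$, in agreement with \eqref{eq:Tlow}.
\end{proof}

Replacing $\Gamma(nt)$ by its Stirling approximation turns \eqref{eq:middle} into the formula proved for fixed $1<q<2$ in \cite[Theorem~7.2]{Bur}. That formula thus holds for varying $q\in[1,2]$ if and only if $(q-1)\log n\to\infty$.

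\section{The tail of the factorization count}\label{sec:tail}
For $x>1$ define
\[
 Q(x)=\frac{e^{\gamma/2}}{C\sqrt{2\pi}}\,\frac{\exp\sqrt{2\log x}}{x\,(2\log x)^{3/4}},\qquad
 \nu_n(x)=\sqrt{\frac{\log x}2}\,\exp\Bigl(-\frac{\log n}{\sqrt{2\log x}}\Bigr).
\]

\begin{theorem}\label{thm:tail}
We have $\P(W>x)\sim Q(x)$ as $x\to\infty$. As $n\to\infty$,
\begin{equation}\label{eq:tail}
 \sup_{x\in\{3/2,\,5/2,\,\ldots\}}\left|\frac{\P(X_n>nx)}{\P(W>x)}-e^{-\nu_n(x)}\right|\longrightarrow0.
\end{equation}
In particular, the ratio tends to $1$ uniformly for $\log x\le\frac12(\log n/\log\log n)^2$. For each fixed $\varepsilon>0$, it tends to $0$ uniformly for $\log x\ge(\frac12+\varepsilon)(\log n/\log\log n)^2$.
\end{theorem}

Half-integers serve only to avoid the atoms of $W$; the proof applies to any real sequence $x\to\infty$. In the next two statements we assume that
\begin{equation}\label{eq:tilt}
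 q=1+\beta,\qquad\beta\to0,\qquad\beta\le\Lambda/L,
\end{equation}
with $\Lambda$ fixed. Put $\ell=\min\{L,1/|\beta|\}$. Then $\ell\to\infty$, and the integral defining $f_n$ shows that $f_n^{(i)}(\beta)\asymp\ell^{i+1}$ for each fixed $i$.

\subsection{Moments of complex order}
\begin{lemma}\label{lem:complex}
Assume \eqref{eq:tilt} and fix $U>0$. Uniformly for real $|u|\le U$,
\[
 |T_n(q+iu)|\ll T_n(q)\exp\bigl(-c\min\{u^2\ell^3,\ell\}\bigr).
\]
\end{lemma}
\begin{proof}
Put $w=q+iu$, $r=e^{-1/n}$ and $z=re^{i\varphi}$, where $|\varphi|\le\pi$. Lemma~\ref{lem:log} gives $\log G_w(z)=\frac12\sum k^{w-2}z^k+O(1)$. Since $k^\beta r^k\gg1$ for $k\le e^\ell$,
\[
 |G_w(z)|\ll G_q(r)e^{-cS},\qquad S=\sum_{k\le e^\ell}\frac{1-\cos(u\log k+k\varphi)}k.
\]
Define $a\in[0,\ell]$ by $e^a=\min\{e^\ell,\pi/|\varphi|\}$. In the terms with $k\le e^a$, deleting $k\varphi$ and replacing the sum by an integral costs $O(1)$. In the terms with $k>e^a$, the cosines contribute $O(1)$ by partial summation, because the partial sums of $e^{ik\varphi}$ are $O(1/|\varphi|)$. Hence
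\[
 S=\int_0^a(1-\cos uv)\dd v+\ell-a+O(1)\ge\frac12\int_0^\ell(1-\cos uv)\dd v-O(1).
\]
The last integral is $\gg\min\{u^2\ell^3,\ell\}$, and this bound does not involve $\varphi$.

Let $D=z\,\mathrm d/\mathrm dz$ and $R(z)=\sum\lambda_j(w)z^j$, so that $D^2G_w=(R^2+DR)G_w$. With norms taken on $|z|=r$, Cauchy's formula gives
\[
 n^2|T_n(w)|\ll\|G_w\|_\infty\bigl(\|R\|_2^2+\|DR\|_1\bigr).
\]
By Parseval's identity, $\|R\|_2^2\ll n^{2q-1}\ll n^q$. Write $DR=R_1+R_2$ with $R_1=\frac12\sum j^wz^j$. The coefficients of $(1-z)R_1$ are $O(j^{q-1})$ and those of $R_2$ are $O(j^{2q-2})$. Therefore
\[
 \|R_1\|_1\le\|(1-z)R_1\|_2\,\|(1-z)^{-1}\|_2\ll n^q,\qquad \|R_2\|_1\le\|R_2\|_2\ll n^{2q-3/2}\ll n^q.
\]
Thus $|T_n(w)|\ll n^{q-2}\|G_w\|_\infty$. Finally, $n^{q-2}G_q(r)\asymp T_n(q)$ by \eqref{eq:Tlow}.
\end{proof}

\subsection{From moments to probabilities}
\begin{proposition}\label{prop:tilted}
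Assume \eqref{eq:tilt} and put $V=f_n''(\beta)$. Uniformly in $x>0$,
\[
 \P(X_n>nx)=\frac{x^{-q}\,\E(X_n/n)^q}{\sqrt{2\pi V}}
 \left\{\exp\Bigl(-\frac{(\log x-f_n'(\beta))^2}{2V}\Bigr)+o(1)\right\}.
\]
\end{proposition}
\begin{proof}
Let $\E_q$ denote expectation under the law biased by $X_n^q$. Put $Z=\log(X_n/n)$ and $y=\log x$. For fixed real $s$, apply \eqref{eq:near-one} at $\beta$ and at $\beta+s/\sqrt V$. The two values of $\theta$ differ by $o(1)$: either $|\beta|L$ is bounded and $L/\sqrt V\to0$, or $\beta L\to-\infty$ and both values tend to zero. Since $f_n'''\ll\ell^4=o(V^{3/2})$ between the two points,
\[
 \E_q\exp\bigl(s(Z-f_n'(\beta))/\sqrt V\bigr)\longrightarrow e^{s^2/2}.
\]
By Curtiss's theorem~\cite{Curtiss}, $(Z-f_n'(\beta))/\sqrt V$ is asymptotically standard normal.

Let $h$ be continuous and integrable with compactly supported Fourier transform. Lemma~\ref{lem:complex} bounds the characteristic function of $Z$ on that support by $O(e^{-cVu^2}+e^{-c\ell})$, and $\sqrt Ve^{-c\ell}\to0$. Fourier inversion and dominated convergence give, uniformly in $y$,
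\begin{equation}\label{eq:stone}
 \sqrt{2\pi V}\,\E_qh(Z-y)=\exp\Bigl(-\frac{(y-f_n'(\beta))^2}{2V}\Bigr)\int_{\mathbb R}h+o(1).
\end{equation}
The indicator of a bounded interval has a majorant and a minorant of this kind whose integrals are arbitrarily close to its length~\cite{Vaaler}. So \eqref{eq:stone} holds for such indicators, and every interval of length one has biased probability $O(V^{-1/2})$. Approximation by step functions now extends \eqref{eq:stone} to $h(v)=e^{-qv}\mathbf1_{\{v>0\}}$, whose integral tends to $1$. For this $h$ we have exactly
\[
 \P(X_n>nx)=x^{-q}\,\E(X_n/n)^q\,\E_qh(Z-y).\qedhere
\]
\end{proof}

Choosing $\beta$ with $f_n'(\beta)=\log x$ and applying \eqref{eq:near-one} gives an asymptotic equivalent for $\P(X_n>nx)$ whenever $x\to\infty$ and $\log x=O(L^2)$. This range extends beyond the point at which the limit law fails.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
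Let $n$ and $x$ both tend to infinity. Put $y=\log x$, $\varepsilon=(2y)^{-1/2}$ and $\nu=\nu_n(x)=n^{-\varepsilon}/(2\varepsilon)$. We first show that
\begin{equation}\label{eq:tailQ}
 \P(X_n>nx)/Q(x)=e^{-\nu}+o(1).
\end{equation}
Take $\beta=-\varepsilon$ in Proposition~\ref{prop:tilted}. Direct calculation gives
\[
 x^{-q}e^{f_n(\beta)}=x^{-1}e^{\sqrt{2y}-\nu},\qquad f_n'(\beta)=y-\nu(L+1/\varepsilon).
\]
Suppose that $\nu$ is bounded. Then $n^{-\varepsilon}\to0$, so $\theta\to0$ and $V\sim\varepsilon^{-3}$. Also $\nu\varepsilon L=\nu\log(1/(2\varepsilon\nu))\ll\log(1/\varepsilon)$, whence $y-f_n'(\beta)=o(\sqrt V)$. The proposition and \eqref{eq:near-one} give \eqref{eq:tailQ}.

Suppose that $\nu\to\infty$. If $y\le L^2$, then $V\asymp\varepsilon^{-3}$, and the same formulas bound the ratio in \eqref{eq:tailQ} by $O(e^{-\nu})$. If $y>L^2$, Markov's inequality and \eqref{eq:near-one} at $\beta=0$ give
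\[
 \P(X_n>nx)\ll\sqrt n/x\le e^{\sqrt y/2}/x=o(Q(x)).
\]
This proves \eqref{eq:tailQ}.

For each half-integer $x$, Proposition~\ref{prop:known} lets us choose $n\ge x$ so large that $\nu_n(x)<1/x$ and $\P(X_n>nx)/\P(W>x)$ is within $1/x$ of $1$. Then \eqref{eq:tailQ} gives $\P(W>x)\sim Q(x)$ along half-integers. This extends to all $x$, since $W$ is integer-valued and $Q(x+O(1))\sim Q(x)$. Now \eqref{eq:tail} follows from \eqref{eq:tailQ} along sequences $x\to\infty$, and from Proposition~\ref{prop:known} along bounded sequences.

Finally, $\nu_n(x)$ increases with $x$. At $\log x=\alpha(L/\log L)^2$ it equals $\sqrt{\alpha/2}\,L^{1-1/\sqrt{2\alpha}}/\log L$. This tends to zero for $\alpha=1/2$ and to infinity for $\alpha>1/2$.
\end{proof}

\section{Moments of order at least two}\label{sec:high}
Write $p=q-2\ge0$, $A=\pi^2/12$ and $t_j=\sqrt{A/j}$. Define
\begin{gather*}
 \mathcal U(t)=\prod_{k\ge2}(1-e^{-kt})^{-1/2},\qquad
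 \rho=\rho(p,t)=\frac pt\max\Bigl\{0,\log\frac1t\Bigr\},\\
 K(p,t)=\Bigl(\frac{e^{1-\gamma}}{2t}\Bigr)^{\rho/2}\sqrt{\Gamma(2-\rho)}.
\end{gather*}
Two families of cycle types compete in \eqref{eq:T}. The \emph{fluid} family has few fixed points, and its contribution will be
\[
 \mathcal F_n(p)=\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{3/8}\,n^{7/8}}\,\frac{K(p,t_n)}{\sqrt{1-\rho(p,t_n)}}.
\]
The \emph{condensed} family has about $2\hat m$ fixed points, where $\hat m$ is the larger solution in $(0,n)$ of
\[
 p\sqrt{n-m}\,\log(2m)=\sqrt A.
\]
Put $\hat t=p\log(2\hat m)$, so that $n-\hat m=A/\hat t^2$, and put $\Delta=1-2(n-\hat m)/(\hat m\log(2\hat m))$. The contribution of this family will be
\[
 \mathcal C_n(p)=d_nr_n^p\Bigl(\frac{\hat m}n\Bigr)^{pn-1/2}e^{p(n-\hat m)}\,\frac{\mathcal U(\hat t)\,K(p,\hat t)}{\sqrt\Delta}.
\]
The two families exchange dominance near the value $p^*$ defined by
\begin{equation}\label{eq:pstar}
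 \frac{2\sqrt A}{p^*}=\max_{2\le m\le n}\bigl(\sqrt n+\sqrt{n-m}\bigr)\log\frac{2m}e,
\end{equation}
where $m$ is real.

\begin{theorem}\label{thm:high}
We have $p^*=t_n/(L-\log L+3\log2-2+o(1))$. Uniformly for $p\ge0$,
\[
 T_n(2+p)\sim
 \begin{cases}
 \mathcal F_n(p),&p<p^*-n^{-3/4},\\
 \mathcal F_n(p)+\mathcal C_n(p),&|p-p^*|\le n^{-3/4},\\
 \mathcal C_n(p),&p>p^*+n^{-3/4}.
 \end{cases}
\]
\end{theorem}

We separate the fixed points from the other cycles. Let $U_j$ be the part of the sum \eqref{eq:T} for $T_j(2+p)$ in which $m_1=0$. Then
\begin{equation}\label{eq:split}
 T_n(2+p)=\sum_{m=0}^nd_mr_m^p\,U_{n-m}.
\end{equation}
Put $\kappa(x)=x\log(2x/e)$, with $\kappa(0)=0$. Stirling's formula and the Dedekind transformation of the partition product (see \cite[Lemma~6.2]{Bur}) give
\begin{equation}\label{eq:standard}
 e^{\kappa(m)}\le r_m\le\sqrt2\,e^{\kappa(m)},\qquad
 \mathcal U(t)\sim(2\pi)^{-1/4}t^{3/4}e^{A/t}\quad(t\to0).
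\end{equation}

\subsection{The cycles of length at least two}
\begin{lemma}\label{lem:upper}
Let $j\ge1$ and $\tau>0$ satisfy $p\log(2j)\le\frac74\tau$. Then $U_j\ll\tau^{-1}e^{\tau j+A/\tau}$ if $\tau\le1$, and $U_j\ll e^{\tau j}$ if $\tau$ is bounded away from zero.
\end{lemma}
\begin{proof}
If $km\le j$, then $(k^mr_m)^p\le(2km)^{pm}\le e^{7\tau m/4}$. Hence
\[
 U_je^{-\tau j}\le\prod_{k\ge2}\bigl(1-e^{-(k-7/4)\tau}\bigr)^{-1/2}
 \le(1-e^{-\tau/4})^{-1/2}(1-e^{-\tau})^{-1/2}\,\mathcal U(\tau).
\]
Both bounds follow from \eqref{eq:standard}.
\end{proof}

\begin{lemma}\label{lem:U}
Put $B=(2\pi)^{-1/4}(4\pi A)^{-1/2}$. As $j\to\infty$, uniformly for $0\le p\log(2j)\le\frac74t_j$,
\[
 U_j\sim B\,t_j^{9/4}e^{2\sqrt{Aj}}K(p,t_j).
\]
\end{lemma}
\begin{proof}
Write $t=t_j$. The hypothesis implies $\rho\le7/8$ and $p/t\ll1/\log(1/t)$. For $k\ge2$ define
\[
 Z_k=\sum_{0\le m\le j/k}d_m(k^mr_m)^pe^{-kmt},
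\]
and let $Y_k$ be independent variables whose probabilities are the summands divided by $Z_k$. With $Y_1=0$ and $Y=\sum kY_k$,
\begin{equation}\label{eq:Uexact}
 U_j=e^{tj}\,\P(Y=j)\prod_{k\ge2}Z_k.
\end{equation}
For $0\le a\le7/4$, let $N_k^a$ be negative binomial, with $\P(N_k^a=m)$ proportional to $d_me^{-(k-a)tm}$. This probability is at most $e^{-kmt/8}$. As $jt=A/t$, for each fixed $i$ we have
\begin{equation}\label{eq:trunc}
 \sum_{\substack{k\ge2,\ m\ge1\\km>j}}(km)^i\,\P(N_k^a=m)\ll e^{-c/t}.
\end{equation}

\emph{The probability in \eqref{eq:Uexact}.} On the support of $Y_k$, consecutive values of $(k^mr_m)^p$ have ratio between $1$ and $e^{7t/4}$. By monotonicity of likelihood ratios, $Y_k$ is stochastically at most $N_k^{7/4}$, and at least $N_k^0$ conditioned on $kN_k^0\le j$. By \eqref{eq:trunc}, the conditioning has negligible effect on the moment sums that follow.

With $u=e^{-(k-a)t}$, the variable $N_k^a$ has mean $u/(2(1-u))$ and variance $u/(2(1-u)^2)$. For either extreme value of $a$, Riemann sums give $\sum k\,\E N_k^a=At^{-2}+O(t^{-1}\log(1/t))$. They also show that $t^3\sum k^2\E(N_k^a)^2$ and $t^3\sum k^2(\E N_k^a)^2$ have limits that do not depend on $a$. Consequently
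\[
 \E Y=j+O\bigl(t^{-1}\log(1/t)\bigr),\qquad
 \Var Y\sim\frac1{2t^3}\int_0^\infty\frac{x^2e^x}{(e^x-1)^2}\dd x=\frac{2A}{t^3}.
\]
The upper comparison also gives $\sum k^3\E Y_k^3\ll t^{-4}$ and $\sum k^2\E Y_k^2\ll t^{-3}$. For $1/t\le k\le2/t$, both $\P(Y_k=0)$ and $\P(Y_k=1)$ are bounded below. Lemma~\ref{lem:llt} applies with $b=1/t$ and yields
\begin{equation}\label{eq:Uprob}
 \P(Y=j)\sim(4\pi A)^{-1/2}t^{3/2}.
\end{equation}

\emph{The product in \eqref{eq:Uexact}.} Put $N_k=N_k^\rho$ and $\xi_k(m)=\log((kt)^mr_m)$. Since $\rho t=p\log(1/t)$,
\begin{equation}\label{eq:Zk}
 Z_k=\bigl(1-e^{-(k-\rho)t}\bigr)^{-1/2}\,\E\bigl[e^{p\xi_k(N_k)};\,kN_k\le j\bigr].
\end{equation}
If $km\le j$, then $p\xi_k(m)\le pm\log(2jt)\le(7/4-\rho)tm$. The normalizing constants of $N_k$ and $N_k^{7/4}$ differ by a bounded factor, so
\[
 \P(N_k=m)\max\{1,e^{p\xi_k(m)}\}\ll\P(N_k^{7/4}=m)\qquad(km\le j).
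\]
Use $|e^x-1-x|\le x^2\max\{1,e^x\}$. The expectation in \eqref{eq:Zk} becomes
\[
 1+p\,\E\xi_k(N_k)+O\bigl(p^2\,\E\xi_k(N_k^{7/4})^2\bigr)+\epsilon_k,
\]
where $\sum_k|\epsilon_k|=o(1)$ by \eqref{eq:trunc}.

By \eqref{eq:standard}, $\xi_k(m)=\kappa(ktm)/(kt)+O(1)$. For $kt\le1$, each moment of $ktN_k^a$ is uniformly bounded, so $\E\xi_k(N_k^a)^2\ll(kt)^{-2}$. For $kt>1$, we have $\xi_k(0)=0$ and $0\le\xi_k(m)\le2ktm^2$, so the first two moments of $\xi_k(N_k^a)$ are $O(e^{-kt/10})$. It follows that the quadratic terms sum to $O((p/t)^2)=o(1)$, and that the linear terms with $kt>1$ sum to $O(p/t)=o(1)$. The logarithm of the product of the expectations is therefore
\[
 p\sum_{2\le k\le1/t}\E\xi_k(N_k)+o(1).
\]
In this range $kt\,\E\xi_k(N_k)$ is bounded. As $k\to\infty$ and $kt\to0$, the variable $ktN_k$ converges to a gamma variable of shape $1/2$, and uniform integrability gives
\[
 kt\,\E\xi_k(N_k)\longrightarrow\int_0^\infty\kappa(x)\frac{e^{-x}}{\sqrt{\pi x}}\dd x=\frac{1-\gamma-\log2}2.
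\]
Summing with weights $p/(kt)$ shows that the logarithm is $\frac\rho2(1-\gamma-\log2)+o(1)$.

It remains to multiply the first factors in \eqref{eq:Zk}. In terms of Jackson's gamma function $\Gamma_u$,
\[
 \prod_{k\ge2}\frac{1-e^{-kt}}{1-e^{-(k-\rho)t}}=(1-e^{-t})^{-\rho}\,\Gamma_{e^{-t}}(2-\rho)\sim t^{-\rho}\,\Gamma(2-\rho).
\]
Indeed $\Gamma_u\to\Gamma$ as $u\uparrow1$ \cite[Section~5.18]{DLMF}, and log-convexity makes the convergence uniform on $[1,2]$. Hence $\prod Z_k\sim\mathcal U(t)K(p,t)$. Together with \eqref{eq:standard}, \eqref{eq:Uexact} and \eqref{eq:Uprob}, this proves the lemma.
\end{proof}

We note for later use that, for $t\le1/2$ and $\rho\le7/8$,
\begin{equation}\label{eq:K}
 1\ll K(p,t)\ll t^{-1/2},\qquad t\,\partial_t\log K(p,t)=-\frac\rho2\log\frac1t+O(1).
\end{equation}

\subsection{The two maxima}
The lemmas suggest comparing the $m$th term of \eqref{eq:split} with $e^{\psi(m)}$, where
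\[
 \psi(m)=p\kappa(m)+2\sqrt{A(n-m)}.
\]
We have
\[
 \psi'(m)=p\log(2m)-t_{n-m},\qquad\psi''(m)=\frac pm-\frac{t_{n-m}^3}{2A}.
\]
Thus $\psi'$ is strictly concave and tends to $-\infty$ at both ends of $(0,n)$. When it has two zeros, the larger one is $\hat m$, and this is the only interior local maximum of $\psi$. Concavity of the square root and the definition \eqref{eq:pstar} give, respectively,
\begin{equation}\label{eq:psibounds}
 \psi(m)-\psi(0)\le m\bigl(p\log(2m)-t_n\bigr),\qquad
 \psi(m)-\psi(0)\le(p-p^*)\kappa(m)\qquad(2\le m\le n).
\end{equation}

\begin{lemma}\label{lem:psi}
The expansion of $p^*$ in Theorem~\ref{thm:high} holds. If $|p-p^*|\le n^{-3/4}$, then
\begin{equation}\label{eq:gap}
 \hat m\sim4n/L,\qquad\Delta\to1/2,\qquad\psi(\hat m)-\psi(0)=4n(p-p^*)\bigl(1+O(1/L)\bigr).
\end{equation}
For all $p\ge p^*-n^{-3/4}$ and large $n$, the point $\hat m$ exists, and
\[
 \hat m\gg n/L,\qquad\hat t\sim p\log(2n),\qquad\tfrac13\le\Delta\le1,\qquad\psi''(\hat m)=-\hat t^3\Delta/(2A).
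\]
If $p>p^*+n^{-3/4}$, then $\psi(\hat m)-\psi(0)\ge n^{1/4}$.
\end{lemma}
\begin{proof}
The function maximized in \eqref{eq:pstar} is strictly log-concave. Its maximizer $m^*$ satisfies
\[
 \kappa(m^*)=2\sqrt{n-m^*}\,\bigl(\sqrt n+\sqrt{n-m^*}\bigr).
\]
This gives first $m^*\ll n/L$, then $\kappa(m^*)=4n(1+O(1/L))$, and then $m^*\sim4n/L$. The maximum is therefore
\[
 2\sqrt n\,\Bigl(1-\frac{1+o(1)}L\Bigr)\bigl(L-\log L+3\log2-1+o(1)\bigr),
\]
which gives the expansion of $p^*$.

The second inequality in \eqref{eq:psibounds} is an equality at $m^*$. In particular $\psi'(m^*)=0$ when $p=p^*$. For $p=p^*+\eta$ with $|\eta|\le n^{-3/4}$, we thus have $\psi'(m^*)=\eta\log(2m^*)$. Also $\psi''(m)\sim-t_n^3/(4A)$ whenever $m\sim m^*$. Hence
\[
 \hat m=m^*+O(|\eta|Ln^{3/2}),\qquad\psi(\hat m)-\psi(0)=\eta\kappa(m^*)+O(\eta^2L^2n^{3/2}),
\]
which proves \eqref{eq:gap}. The quantities $\hat m$, $\Delta$ and $\psi(\hat m)-\psi(0)$ all increase with $p$. The remaining claims follow from this and the formula for $\psi''$.
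\end{proof}

\subsection{Proof of the uniform estimate}
\begin{proof}[Proof of Theorem~\ref{thm:high}]
Put $s=p\log(2n)$. We first evaluate the parts of \eqref{eq:split} near the two maxima, and then show in three cases that they account for the whole sum.

\emph{The fluid sum.} Suppose that $s\le\frac32t_n$, so that $\rho=\rho(p,t_n)\le3/4$. Let $\Sigma_0$ be the part of \eqref{eq:split} with $m\le n^{3/5}$. Lemma~\ref{lem:U} and \eqref{eq:K} give $U_{n-m}\sim U_ne^{-t_nm}$ uniformly there. Also $r_m^p\le e^{19t_nm/20}$ throughout this range, and $r_m^p=e^{\rho t_nm+o(1)}$ when $t_nm$ stays in a compact subset of $(0,\infty)$. Dominated convergence of Riemann sums gives
\begin{equation}\label{eq:fluid}
 \Sigma_0\sim\frac{U_n}{\sqrt{t_n}}\int_0^\infty\frac{e^{-(1-\rho)x}}{\sqrt{\pi x}}\dd x
 \sim\frac{B\,t_n^{7/4}K(p,t_n)}{\sqrt{1-\rho}}\,e^{\psi(0)}=\mathcal F_n(p).
\end{equation}

\emph{The condensed sum.} Suppose that $p\ge p^*-n^{-3/4}$ and $s\to0$. Then $n^{-1/2}\ll\hat t\to0$. Let $\Sigma_1$ be the part of \eqref{eq:split} with $|m-\hat m|\le\hat t^{-8/5}$. In this window $m\sim\hat m$ and $t_{n-m}=\hat t(1+O(\hat t^{2/5}))$. Since $\hat t\sim s$, Lemma~\ref{lem:U} applies. By \eqref{eq:standard} and \eqref{eq:K}, the summand is uniformly asymptotic to
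\[
 (\pi\hat m)^{-1/2}B\,\hat t^{9/4}K(p,\hat t)\,e^{\psi(m)}.
\]
As $\Delta\ge1/3$, we have $\psi''(m)\sim\psi''(\hat m)$ in the window. At its two ends, therefore, $\psi\le\psi(\hat m)-c\hat t^{-1/5}$. Gaussian summation gives
\begin{equation}\label{eq:cond}
 \Sigma_1\sim\frac{(2\pi)^{-1/4}\hat t^{3/4}K(p,\hat t)}{\sqrt{\pi\hat m\Delta}}\,e^{\psi(\hat m)}\sim\mathcal C_n(p).
\end{equation}
The last step uses \eqref{eq:standard} and the identity
\[
 p\kappa(n)+pn\log(\hat m/n)+p(n-\hat m)=p\kappa(\hat m)+A/\hat t.
\]

\emph{Case 1: $s\le\frac32t_n$.} Lemma~\ref{lem:upper} with $\tau=t_{n-m}$ bounds the $m$th term of \eqref{eq:split} by $O(ne^{\psi(m)})$; the bound is immediate for $m=n$. By \eqref{eq:K}, the sums $\Sigma_0$ and $\Sigma_1$ are within fixed powers of $n$ of $e^{\psi(0)}$ and $e^{\psi(\hat m)}$, respectively.

If $p<p^*-n^{-3/4}$, then $s\le(1+o(1))t_n$. Apply the first bound in \eqref{eq:psibounds} for $n^{3/5}\le m\le n^{4/5}$ and the second for larger $m$. They give $\psi(m)\le\psi(0)-n^{1/20}$ outside the fluid range, so $T_n\sim\Sigma_0$.

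If $p\ge p^*-n^{-3/4}$, then $\psi$ has no local maximum outside the two windows. Its values there are bounded by its values at their ends. By \eqref{eq:psibounds} and the estimate preceding \eqref{eq:cond}, these are at most $\max\{\psi(0),\psi(\hat m)\}-cn^{1/10}$. Hence $T_n\sim\Sigma_0+\Sigma_1$. When $p>p^*+n^{-3/4}$, Lemma~\ref{lem:psi} shows that $\Sigma_0=o(\Sigma_1)$.

\emph{Case 2: $s>\frac32t_n$ and $s\to0$.} Now $1/s$ may grow arbitrarily slowly, so we cannot afford to lose a power of $n$. Define $J$ by $t_J=\frac34s$. Then $J\le\frac{64}{81}n$ and $n-\hat m\sim\frac9{16}J$. Index the terms of \eqref{eq:split} by $j=n-m$. Use $d_{n-j}\ll(1+j)n^{-1/2}$, and apply Lemma~\ref{lem:upper} with $\tau=\max\{t_j,\frac34s\}$ for $j\ge1$. For $j\le J$, the term is
\[
 O\bigl(n^{-1/2}s^{-1}(1+j)\,e^{\psi(n-j)}\bigr).
\]
For $j>J$, convexity of $\kappa$ and $\kappa(0)=0$ give
\[
 p\kappa(n-J)-p\kappa(n-j)\ge(j-J)\,p\log\frac{2(n-J)}e\ge\frac78s(j-J),
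\]
and the term is
\[
 O\bigl(n^{-1/2}s^{-1}(1+j)\,e^{\psi(n-J)-s(j-J)/8}\bigr).
\]
On $[n-J,n)$ we have $p/m\ll s/(nL)=o(s^3)$, so $\psi''\le-cs^3$ there. The terms outside the condensed window therefore total at most
\[
 n^{-1/2}s^{-O(1)}\exp\bigl(\psi(\hat m)-cs^{-1/5}\bigr).
\]
This is $o(\Sigma_1)$ by \eqref{eq:K} and \eqref{eq:cond}.

\emph{Case 3: $s\to s_0\in(0,\infty]$.} The geometric mean of the $j$ largest factors of $r_n$ is at least $r_n^{1/n}\ge2n/e$. Hence $(r_{n-j}/r_n)^p\le e^{-7sj/8}$ for large $n$. Lemma~\ref{lem:upper} with $\tau=\frac34s$ gives
\[
 \frac{d_{n-j}r_{n-j}^p\,U_j}{d_nr_n^p}\ll(1+j)e^{-sj/8}.
\]
If $s_0<\infty$, then $p\to0$, and for fixed $j$ the left side tends to $e^{-s_0j}$ times the value of $U_j$ at $p=0$. These limits sum to $\mathcal U(s_0)$. If $s_0=\infty$, only the term $j=0$ survives. In both cases dominated convergence yields
\begin{equation}\label{eq:identity}
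 T_n(2+p)\sim d_nr_n^p\,\mathcal U(s).
\end{equation}
Here $n-\hat m=O(1)$ and $p(n-\hat m)^2=O(1)$. So $(\hat m/n)^{pn-1/2}e^{p(n-\hat m)}$, $\Delta$ and $K(p,\hat t)$ all tend to $1$, and $\mathcal U(\hat t)\sim\mathcal U(s)$. Thus \eqref{eq:identity} is asymptotic to $\mathcal C_n(p)$, which completes the proof.
\end{proof}

\subsection{The permutations that carry the moment}
Choose an acme permutation of $[2n]$ with probability proportional to the $(2+p)$th power of its factorization count, and let $c_1$ be its number of fixed points. The $m$th term of \eqref{eq:split} is proportional to the probability that $c_1=2m$.

\begin{corollary}\label{cor:phase}
Under this law the following statements hold.
\begin{enumerate}
\item If $p=\alpha t_n/L$ with $\alpha>0$ fixed, then $c_1/(2n)\to\max\{0,1-\alpha^{-2}\}$ in probability.
\item If $\alpha\in\mathbb R$ is fixed and
\[
 p=p^*+\frac{\alpha+\frac14-\frac12\log\log n}{4n},
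\]
then $T_n(2+p)\sim(1+e^\alpha)\mathcal F_n(p)$. Moreover $c_1\log n/(8n)$ converges in distribution to a Bernoulli variable of mean $e^\alpha/(1+e^\alpha)$.
\item Uniformly for $p>0$, the identity has probability $\prod_{k\ge2}(1-n^{-pk})^{1/2}+o(1)$. This tends to $1$ if and only if $p\log n\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first statement, $\alpha\le1$ implies $p<p^*-n^{-3/4}$, so $\Sigma_0$ carries the mass. If $\alpha>1$, then $\Sigma_1$ carries it, and $n-\hat m=A/\hat t^2\sim n/\alpha^2$.

In the second, both $\rho(p,t_n)$ and $\Delta$ tend to $1/2$. Also $\log(\hat t/t_n)\sim2/L$, by \eqref{eq:gap}. The logarithmic derivative in \eqref{eq:K} is asymptotic to $-L/8$ between $t_n$ and $\hat t$, so $K(p,\hat t)/K(p,t_n)\to e^{-1/4}$. Dividing \eqref{eq:cond} by \eqref{eq:fluid} and using \eqref{eq:gap} gives
\[
 \frac{\Sigma_1}{\Sigma_0}\sim\sqrt{\frac{4n}{\hat m}}\;e^{-1/4}e^{\psi(\hat m)-\psi(0)}\sim\sqrt L\,e^{4n(p-p^*)-1/4}=e^\alpha.
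\]
We have $c_1\le2n^{3/5}$ in the first sum and $c_1\sim8n/L$ in the second.

The third statement follows from \eqref{eq:identity} when $pL$ is bounded away from zero. If $pL\to0$, the product tends to zero. So does the probability of the identity: for each fixed $j\ge2$, the term $m=n-j$ of \eqref{eq:split} is at least $\frac12-o(1)$ times the term $m=n$.
\end{proof}

\section{Concluding remarks}
The two boundaries between the fixed-order regimes behave differently. At order one, the single window $q=1+\alpha/\log n$ interpolates smoothly between the moments of $W$ and the saddle-point formula. Above order two there are three scales. The proportion of fixed points grows continuously on the scale $1/(\sqrt n\log n)$. That growth begins with a jump, of relative size $4/\log n$, in a window of width $1/n$. The identity takes over only on the much larger scale $1/\log n$.

Our error terms are uniform but not explicit, so the question in~\cite{Bur} about finite-degree error bounds remains open. Proposition~\ref{prop:tilted} gives tail equivalents only for $\log x=O(\log^2n)$. To continue towards the maximum of $X_n$ by this method, one would need versions of Theorems~\ref{thm:middle} and~\ref{thm:high} for complex orders.

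\end{document}
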